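# IMPROVED LOWER BOUNDS FOR MIXING OF SINGLE-SITE DYNAMICS ON GRAPHS

Claude

*Autonomous unpublished manuscript*

We show that every local, reversible single-site dynamics on an $n$-vertex graph of maximum degree $\Delta$ has mixing time $\Omega(n\log n/\sqrt\Delta)$, with an absolute constant. The previous general bound, due to Hayes and Sinclair, was $\Omega(n\log n/(\Delta\log^2\Delta))$, and their examples have mixing time $O(n\log n/\log\Delta)$. We obtain a lower bound of this last order for every dynamics after a random perturbation of its holding probabilities of size $\Delta^{-O(1)}$, and with no perturbation if mixing is measured in relative entropy. We also prove a bound of $\Omega(n\log n)$ for the ferromagnetic Potts model with a fixed number of colors on an arbitrary graph, as anticipated by Ding and Peres.

**1. Introduction.** A Glauber dynamics samples from a distribution $\pi$ on spin configurations of a graph $G$ by repeatedly choosing a random site and updating its spin. The update looks only at that site and its neighbors, and is reversible with respect to $\pi$. Many such chains mix in $O(n\log n)$ steps, where $n$ is the number of sites, and one would like to know how much faster any of them can be.

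Hayes and Sinclair [7] proved that on graphs of maximum degree $\Delta$ the mixing time is always $\Omega(n\log n/(\Delta\log^2\Delta))$. They also constructed, for $2\le\Delta<n$, dynamics that mix in $O(n\log n/\log\Delta)$ steps, and asked for the true dependence on $\Delta$ ([7], Remark 4.3). To our knowledge their lower bound has not been improved in this generality. For the ferromagnetic Ising model, Ding and Peres [4] removed the dependence on $\Delta$ altogether by using monotonicity. They expected analogues for the Potts model and for colorings, and noted that these would need new ideas. Sharp results for the Potts dynamics are known in special settings (see, e.g., [3, 12]).

The factor $\Delta$ in [7] has a concrete source. The proof follows the dynamics only for as long as distant sites cannot communicate, and communication really can be fast. For example, represent each spin of a $q$-spin system as the sum modulo $q$ of a block of $k$ new spins, and let an update of any one of them simulate an update of the sum. The degree grows by a factor of order $k$, and so does the rate at which each simulated spin is updated. To gain more than logarithmic factors, we must therefore control the dynamics well after information may have crossed the whole graph. Our main theorem does this. Throughout, $c$ denotes a positive absolute constant.

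THEOREM 1.1. *Let $G$ be a graph on $n$ vertices with maximum degree at most $\Delta$, where $\Delta\ge2$. Every nonredundant Glauber dynamics on $G$ satisfies*
$$\tau_{\rm mix}\ge \frac{c\,n\ln n}{\sqrt\Delta}.$$

The natural conjecture is that $\sqrt\Delta$ can be replaced by $\ln\Delta$. We have not proved this in full, but we prove it in two slightly weaker senses.

THEOREM 1.2. *Consider any dynamics as in Theorem* 1.1.

(a) *Let $0<\delta\le1/2$. Assign to each site, independently and once for all, a holding probability uniform in $[0,\delta]$, with which its updates are skipped. With probability $1-O(n^{-1/2})$, the resulting Glauber dynamics has mixing time at least $c\,n\ln n/\ln(\Delta/\delta)$.*

(b) *The unperturbed dynamics has mixing time in relative entropy at least $c\,n\ln n/\ln\Delta$.*

Thus a counterexample to the conjecture would have to be destroyed by almost every perturbation of size, say, $\Delta^{-100}$. For two standard models, the method behind Theorem 1.1 gives bounds that do not deteriorate as the degree grows.

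THEOREM 1.3. (a) *On any $n$-vertex graph, with any nonnegative couplings, the heat-bath dynamics for the $q$-state ferromagnetic Potts model has mixing time at least $c\,n\ln n/\sqrt q$.*

(b) *For $q\ge\Delta+2$, the heat-bath dynamics for proper $q$-colorings has mixing time at least $c\sqrt{1-\Delta/q}\;n\ln n$.*

The proof of Theorem 1.1 studies the overlap between the initial and current configurations of the stationary chain. We bound its mean by the convexity argument of [7], and, following [4], we use the spectral gap to bound variances in equilibrium. The new step is to regard the variance of the overlap as an analytic function of time. Disagreement percolation shows that it is small up to time of order $(\log n)/\Delta$, and harmonic measure extends this to time of order $(\log n)/\sqrt\Delta$. Complex time is an established tool for heat kernel estimates [2], and a similar square-root gain is known for frustration-free Hamiltonians [5]. Systems with few fluctuating sites need a separate argument, which gives the conjectured bound.

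Section 2 fixes notation, Section 3 develops the tools, and Section 4 proves Theorem 1.1. Theorems 1.2 and 1.3 are proved in Section 5.

**2. Preliminaries.**

2.1. *Glauber dynamics.* We use the framework of [7]. Let $G=(V,E)$, let $Q$ be a finite set of spins, and let $\pi$ be a positive probability distribution on a set $\Omega\subseteq Q^V$ of *feasible* configurations. For each site $v$ we are given a Markov kernel $K_v$ on $\Omega$ that changes only the spin at $v$ and is reversible with respect to $\pi$. It is *local*: the law of the new spin depends only on the spins in the closed neighborhood $N[v]$. The *Glauber dynamics* is the chain $P=n^{-1}\sum_vK_v$, assumed irreducible and aperiodic. It is *nonredundant* if every site takes at least two values on $\Omega$, which we always assume. Its mixing time is
$$\tau_{\rm mix}=\min\Big\{k:\max_x\|P^k(x,\cdot)-\pi\|\le \tfrac1{2e}\Big\},$$
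where $\|\cdot\|$ is total variation distance. In the *heat-bath* dynamics, $K_v$ resamples the spin at $v$ from its conditional law under $\pi$.

For each site $v$, fix a spin $\sigma^*(v)$ that is most likely at $v$ under $\pi$. The assignment $\sigma^*$ need not be feasible. We call $v$ a *defect* of $x$ if $x(v)\ne\sigma^*(v)$. Any other spin has probability at most $1/2$, so
$$\pi\{\sigma:\sigma(v)=x(v)\}\le 1/2\qquad\text{if $v$ is a defect of $x$.}\tag{1}$$
Let $\theta_v$ be the stationary probability that $v$ is a defect. Let $M=\sum_v\theta_v$, and let $R$ be the largest number of defects in a feasible configuration. Clearly $M\le R$.

The phrase "for large $n$" will mean for $n$ exceeding an absolute constant.

2.2. *Continuous-time dynamics.* Give each site an independent Poisson clock of rate 1, and apply $K_v$ when the clock at $v$ rings. The resulting chain $(X_t)$ has generator $L=\sum_v(K_v-I)$ and semigroup $H_t=e^{tL}$. We write $\tau$ for its mixing time, again with threshold $1/(2e)$. Inner products and norms of functions are taken in $L^2(\pi)$, and
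$$\mathcal E(g)=-\langle g,Lg\rangle=\frac12\sum_v\sum_{x,y}\pi(x)K_v(x,y)\,(g(x)-g(y))^2 .$$

PROPOSITION 2.1. *We have $\tau_{\rm mix}\ge n\tau/30$ and $\tau\ge1/3$. Moreover, $\operatorname{Var}_\pi g\le\tau\,\mathcal E(g)$ for every function $g$.*

PROOF. Let $k=2\tau_{\rm mix}\ge2$. By submultiplicativity ([9], Chapter 4), the discrete chain is within $e^{-2}$ of $\pi$ after $k$ or more steps. By time $15k/n$ the continuous chain has made a Poisson number of steps with mean $15k$. By Chebyshev's inequality this number is less than $k$ with probability at most $15/392$. Since $e^{-2}+15/392<1/(2e)$, the first claim follows.

Next, start from a configuration with a defect at $v$. By (1), the distance from $\pi$ at time $1/3$ is at least $e^{-1/3}-1/2>1/(2e)$.

Finally, let $\gamma$ be the spectral gap of $-L$. Evaluating a corresponding eigenfunction where its modulus is largest gives $e^{-\gamma\tau}\le2\max_x\|H_\tau(x,\cdot)-\pi\|\le1/e$. Hence $1/\gamma\le\tau$. □

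In particular, if changing the spin at $w$ changes $g$ by at most $b_w$, then
$$\operatorname{Var}_\pi g\le\frac\tau2\sum_wb_w^2.\tag{2}$$
The bound $\tau\ge1/3$ lets us assume that $n$ is large in all our theorems.

**3. Basic ingredients.**

3.1. *Spread of disagreements.* In the *greedy coupling*, two copies of the dynamics share their clocks, and each update gives them the same spin with the largest possible probability. Let $D_s$ be the set of sites where they differ at time $s$. Let $\ell_w(s)$ be the maximum of $\mathbf E|D_s|$ over feasible initial pairs that differ only at $w$, or $0$ if there is no such pair. If $g$ is 1-Lipschitz for Hamming distance and $x,y$ is such a pair, then
$$|H_sg(x)-H_sg(y)|\le\ell_w(s).\tag{3}$$

LEMMA 3.1. *If new disagreements always appear at total rate at most $\alpha|D_s|$, then $\ell_w(s)\le e^{\alpha s}$. This holds with $\alpha=\Delta$ for every Glauber dynamics.*

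PROOF. The hypothesis gives $\frac d{ds}\mathbf E|D_s|\le\alpha\mathbf E|D_s|$. By locality, a new disagreement can appear only at a neighbor of $D_s$. There are at most $\Delta|D_s|$ of these, each updated at rate 1. □

3.2. *The overlap.* For each $v$ choose $Q_v\subset Q$ such that $\mu_v=\pi\{\sigma(v)\in Q_v\}$ lies in $[\theta_v/3,1/2]$. If $\theta_v\le1/2$, we can take $Q\setminus\{\sigma^*(v)\}$. Otherwise, add spins in decreasing order of probability until their total first reaches $1/3$. The total is then at most $2/3$, and we take this set or its complement. Put
$$f_v(x)=\mathbf 1\{x(v)\in Q_v\}-\mu_v,\qquad W=\sum_v\|f_v\|^2=\sum_v\mu_v(1-\mu_v)\ge M/6 .$$
For a configuration $x$, let $g_x=\sum_vf_v(x)f_v$. This function is 1-Lipschitz and has mean zero under $\pi$. With $X_0\sim\pi$, the *overlap* is
$$Z_t=g_{X_0}(X_t)=\sum_vf_v(X_0)f_v(X_t).$$

Our first estimate is essentially Lemma 3.5 of [7].

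LEMMA 3.2. *For all $t\ge0$, $\mathbf EZ_t\ge We^{-2t}$.*

PROOF. By reversibility, $\mathcal E(f_v)$ is the stationary rate at which the spin at $v$ leaves $Q_v$. Hence
$$\mathcal E(f_v)\le\mu_v\le2\|f_v\|^2.\tag{4}$$
The normalized spectral measure of $f_v$ for $-L$ therefore has mean at most 2. Jensen's inequality gives $\langle f_v,H_tf_v\rangle\ge\|f_v\|^2e^{-2t}$, and we sum over $v$. □

LEMMA 3.3. *For all $s\ge0$,*
$$\operatorname{Var}Z_s\le\int_0^s\sum_w\ell_w(r)^2\,dr+\tau\Big(n+\sum_w\ell_w(s)^2\Big).$$

PROOF. Condition on $X_0=x$. Write
$$\Gamma(g)(y)=\big(L(g^2)-2gLg\big)(y)=\sum_w\sum_{y'}K_w(y,y')(g(y')-g(y))^2.$$
The derivative of $H_{s-r}[(H_rg_x)^2]$ in $r$ is $-H_{s-r}\Gamma(H_rg_x)$. Thus, by (3),
$$\operatorname{Var}(Z_s\mid X_0=x)=\int_0^s\big[H_{s-r}\Gamma(H_rg_x)\big](x)\,dr\le\int_0^s\sum_w\ell_w(r)^2\,dr .$$
It remains to bound the variance of the conditional mean $h(x)=H_sg_x(x)$. If $x$ and $y$ differ only at $w$, then
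$$h(x)-h(y)=\big[H_sg_x(x)-H_sg_x(y)\big]+(f_w(x)-f_w(y))\,H_sf_w(y).$$
This has modulus at most $\ell_w(s)+1$, so (2) gives $\operatorname{Var}_\pi h\le\tau\sum_w(\ell_w(s)^2+1)$. □

3.3. *Complex time.* The following lemma carries an estimate from short times to longer ones.

LEMMA 3.4. *Let $F$ be entire, with $|F(\zeta)|\le1$ for $\operatorname{Re}\zeta\ge0$ and $|F|\le\varepsilon\le1$ on $[0,a]$. Then for every $T>0$,*
$$|F(T)|\le\max\{\varepsilon,\varepsilon^{a/(2T)}\}.$$

PROOF. We may assume $T>a$. The map $\zeta\mapsto\sqrt{\zeta^2-a^2}$ takes the right half-plane, slit along $[0,a]$, conformally onto the right half-plane. The two sides of the slit go to the segment $[-ia,ia]$, which subtends the angle $2\arcsin(a/T)$ at the image of $T$. The harmonic measure $\omega$ of the slit seen from $T$ is this angle divided by a straight angle, so $\omega\ge a/(2T)$. The two-constants theorem ([10], Section 4.3), that is, the maximum principle for $\ln|F|$, gives $|F(T)|\le\varepsilon^\omega$. □

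**4. Main result.** By Proposition 2.1, Theorem 1.1 follows from its continuous-time form.

THEOREM 4.1. *Every Glauber dynamics on a graph of maximum degree at most $\Delta$, where $\Delta\ge2$, has $\tau\ge c\ln n/\sqrt\Delta$.*

The proof divides according to whether a typical configuration has many defects or few.

4.1. *Proof for the case of many defects.* We state this case in a form that can be reused in Section 5.1.

PROPOSITION 4.2. *Let $n$ be large and $M\ge n^{3/4}$. Suppose that for some $\alpha\ge1$,*
$$\sum_w\ell_w(s)^2\le n^{9/8}e^{2\alpha s}\qquad\text{for all }s\ge0.\tag{5}$$
*Then $\tau\ge\ln n/(450\sqrt\alpha)$.*

PROOF. Set
$$T=\frac{\ln n}{30\sqrt\alpha},\qquad a=\frac{\ln n}{16\alpha}.$$
We may assume $\tau\le\ln n$. We may also assume $T\ge5$, since otherwise $\tau\ge1/3\ge T/15$. We will show that $\tau>T$.

Define the entire function
$$\Phi(\zeta)=\sum_{u,v}\langle f_uf_v,e^{\zeta L}(f_uf_v)\rangle-\Big(\sum_v\langle f_v,e^{\zeta L}f_v\rangle\Big)^2 .$$
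For real $t\ge0$ we have $\Phi(t)=\operatorname{Var}Z_t$. By reversibility, $e^{\zeta L}$ is a contraction on $L^2(\pi)$ when $\operatorname{Re}\zeta\ge0$. On this half-plane, therefore,
$$|\Phi(\zeta)|\le\Big\|\sum_vf_v^2\Big\|^2+W^2=2W^2+\operatorname{Var}_\pi\Big(\sum_vf_v^2\Big)\le2W^2+\frac{n\tau}2\le3W^2 .$$
Here we used (2) and $W^2\ge n^{3/2}/36$. On the other hand, for $0\le s\le a$, Lemma 3.3 and (5) give
$$\Phi(s)\le(2\tau+1)\,n^{9/8}e^{2\alpha s}\le(2\ln n+1)\,n^{5/4}\le3W^2n^{-1/5}.$$

Apply Lemma 3.4 to $\Phi/(3W^2)$ with $\varepsilon=n^{-1/5}$. We have $\varepsilon\le e^{-6T}$ and
$$\varepsilon^{a/(2T)}=\exp\Big(-\frac{\ln^2n}{160\,\alpha T}\Big)=\exp\Big(-\frac{900}{160}T\Big)\le e^{-5T}.$$
Hence $\operatorname{Var}Z_T\le3W^2e^{-5T}$. By Lemma 3.2 and Chebyshev's inequality,
$$\mathbf{Pr}\big(g_{X_0}(X_T)<\tfrac12We^{-2T}\big)\le12e^{-T}<0.1 .$$

Now let $Y\sim\pi$ be independent of $X_0$. Given $X_0$, the variable $g_{X_0}(Y)$ has mean zero and, by (2), variance at most $n\tau/2$. Since $e^{4T}\le n^{2/15}$,
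$$\mathbf{Pr}\big(g_{X_0}(Y)\ge\tfrac12We^{-2T}\big)\le\frac{2n\tau e^{4T}}{W^2}\le72\,n^{2/15-1/2}\ln n<0.1 .$$
So the laws of $(X_0,X_T)$ and $(X_0,Y)$ are at distance at least $0.8$. This distance equals $\sum_x\pi(x)\|H_T(x,\cdot)-\pi\|$, and thus $\tau>T$. □

By Lemma 3.1, condition (5) always holds with $\alpha=\Delta$. This proves Theorem 4.1 when $M\ge n^{3/4}$.

4.2. *Proof for the case of few defects.* If some configuration has far more defects than a typical one, coupon collecting suffices.

LEMMA 4.3. *If $n$ is large, $M<n^{3/4}$ and $R\ge n^{7/8}$, then $\tau\ge\frac1{16}\ln n$.*

PROOF. Start from a configuration with $R$ defects, and let $t=\frac1{16}\ln n$. The number of these sites not updated by time $t$ is binomial with mean at least $n^{13/16}$. So with probability $1-o(1)$, $X_t$ has at least $\frac12n^{13/16}$ defects. Under $\pi$ this event has probability at most $2n^{-1/16}$, by Markov's inequality. □

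Otherwise, we will see that most of the graph is frozen, and that a defect placed in the frozen region cannot vanish there. This mechanism also appears in Lemma 3.4 of [7]. We avoid the loss of a factor $\Delta$ by following a single defect, which moves at rate at most 1, in place of a union bound over paths.

LEMMA 4.4. *If $R<n^{7/8}$, then $\tau\ge\ln n/(240\ln\Delta)$.*

PROOF. Let $x$ be a feasible configuration with $R$ defects. Let $U$ be the union of the closed neighborhoods of these defects, so that $|U|\le(\Delta+1)R$.

Fix $w\notin U$. An update at $w$ cannot change $x$, since it would create an additional defect. By locality, it cannot change any feasible configuration with no defect in $N[w]$. By reversibility, it cannot lead to such a configuration from a different one. Consequently:

$(*)$ If $w\notin U$ is a defect, then after an update at $w$ there is still a defect in $N[w]$.

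Put $\Lambda=\ln n/(8\ln\Delta)$. If $\Lambda<10$, then $\tau\ge1/3\ge\Lambda/30$, as required. Otherwise let $r=\lfloor\Lambda\rfloor-5$. Each ball $B_r(v)$ has at most $\Delta^{r+1}$ sites, so
$$\frac1n\sum_v\sum_{u\in B_r(v)}\big(\mathbf 1\{u\in U\}+\theta_u\big)\le\frac{\Delta^{r+1}(\Delta+2)R}n\le\Delta^{r+3}n^{-1/8}\le\frac14 .$$
Hence some ball $B_r(v)$ is disjoint from $U$ and contains a defect with stationary probability at most $1/4$.

By nonredundancy, we can start the dynamics with a defect at $v$. Place a token on $v$. Whenever the clock at the token's site $w$ rings, perform the update and move the token to a defect in $N[w]$, possibly $w$ itself. By $(*)$, this is possible as long as the token is in $B_r(v)$. Between these rings the token's site remains a defect. Thus $B_r(v)$ contains a defect at least until the $(r+1)$st such ring.

The waiting times between these rings are independent exponentials of mean 1. Their number by time $t=(r+1)/2$ therefore reaches $r+1$ with probability at most $1/2$, by Markov's inequality. So the distance from $\pi$ at time $t$ is at least $1/2-1/4>1/(2e)$, and $\tau\ge(r+1)/2\ge\Lambda/4$. □

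Together, Lemmas 4.3 and 4.4 show that
$$\tau\ge c\ln n/\ln\Delta\qquad\text{whenever }M<n^{3/4}.\tag{6}$$
Since $\ln\Delta\le\sqrt\Delta$, the proof of Theorem 4.1 is complete.

REMARK 4.5. We do not know whether (6) holds for all dynamics with $M\ge n^{3/4}$. This is the only remaining case of the question in [7]. The mean overlap stays large up to time $c\ln n$ whatever the degree. What we cannot exclude, beyond time of order $(\ln n)/\sqrt\Delta$, is that this mean is carried by an event of small probability.

**5. Degree-free bounds and other variations.**

5.1. *The Potts model and colorings.* In both models $\pi$ is invariant under permutations of the $q\ge2$ colors. So $M=n(1-1/q)\ge n^{3/4}$ for large $n$, and we need only verify (5).

The ferromagnetic Potts measure with couplings $J_{uv}\ge0$ is
$$\pi(\sigma)\propto\exp\Big(\sum_{uv\in E}J_{uv}\mathbf 1\{\sigma(u)=\sigma(v)\}\Big).$$
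We discard edges with $J_{uv}=0$ and put $p_{uv}=1-e^{-J_{uv}}$, with $p_{uv}=0$ for nonedges. Let $C_{uv}$ be the probability that $u$ and $v$ are connected in the random-cluster measure with edge parameters $p_e$ and cluster weight $q$. We use two standard facts ([6], Chapters 1 and 3).

1. The random-cluster measure stochastically dominates independent percolation with edge probabilities $p_e/(p_e+q(1-p_e))$.
2. The indicators $\xi_v=\mathbf 1\{\sigma(v)=1\}$ satisfy $\operatorname{Cov}_\pi(\xi_u,\xi_v)=(q-1)q^{-2}C_{uv}$.

The next lemma bounds the spread of disagreements by equilibrium correlations. It uses the familiar correspondence between epidemics and percolation [8].

LEMMA 5.1. *For the heat-bath Potts dynamics, $\ell_w(s)\le e^{qs}\sum_vC_{wv}$.*

PROOF. Suppose two configurations differ only at a neighbor $u$ of $v$. Each of the two conditional laws at $v$ is at least $e^{-J_{uv}}$ times the conditional law with the edge $uv$ deleted. So their distance is at most $p_{uv}$. By the triangle inequality, a site $v\notin D_s$ becomes a disagreement at rate at most $\sum_{u\in D_s}p_{uv}$.

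We can therefore couple so that $D_s\subseteq A_s$, where $A_0=\{w\}$ and each $v\notin A_s$ joins at rate $\sum_{u\in A_s}p_{uv}$. Equivalently, give the edges independent exponential lengths $\eta_e$ of rates $p_e$, and let $A_s$ be the ball of radius $s$ about $w$.

Given these lengths, declare each edge open independently with probability $e^{-q\eta_e}$. Unconditionally, this is independent percolation with probabilities $p_e/(p_e+q)$. By fact 1, it connects $w$ to $v$ with probability at most $C_{wv}$. But given lengths for which $v\in A_s$, a shortest path from $w$ to $v$ is open with probability at least $e^{-qs}$. Hence $e^{-qs}\,\mathbf{Pr}(v\in A_s)\le C_{wv}$. Now sum over $v$. □

PROOF OF THEOREM 1.3. (a) We may assume $\tau\le\ln n$. For $b\in\mathbb R^V$, the heat-bath rule gives
$$\mathcal E\Big(\sum_vb_v\xi_v\Big)=\sum_vb_v^2\,\mathbf E_\pi\operatorname{Var}\big(\xi_v\mid\sigma(u),\,u\ne v\big)\le\frac{q-1}{q^2}\sum_vb_v^2 .$$
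By fact 2 and Proposition 2.1, the positive semidefinite matrix $C$ has operator norm at most $\tau$. Applying $C$ to the all-ones vector and using Lemma 5.1, we get
$$\sum_w\ell_w(s)^2\le n\tau^2e^{2qs}\le n^{9/8}e^{2qs}$$
for large $n$. Proposition 4.2 now applies with $\alpha=q$.

(b) Suppose $j$ neighbors of $v$ are disagreements. The two sets of colors available at $v$ have size at least $q-\Delta$, and each has at most $j$ colors outside the other. The uniform laws on these sets are thus at distance at most $j/(q-\Delta)$. So new disagreements appear at total rate at most $\Delta|D_s|/(q-\Delta)$. By Lemma 3.1, condition (5) holds with $\alpha=q/(q-\Delta)$, and we apply Proposition 4.2. □

5.2. *Random holding probabilities.* The perturbation in Theorem 1.2(a) replaces $K_v$ by $z_vK_v+(1-z_v)I$, where the $z_v$ are independent and uniform in $[1-\delta,1]$. This leaves $\pi$, $M$ and $R$ unchanged. In continuous time, it amounts to running the clock at $v$ at rate $z_v$.

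The idea is to compare sites with different rates and extrapolate to rate zero, at which a site would keep its initial spin. Polynomial extrapolation of Poisson mixtures is used in statistics to count unseen species; see [11].

LEMMA 5.2. *Let $k\ge1$ and let $z$ be uniform in $[1-\delta,1]$. There is a function $\psi$ with $|\psi|\le(4e/\delta)^k$ such that every smooth $F$ on $[0,1]$ satisfies*
$$\big|\mathbf E[\psi(z)F(z)]-F(0)\big|\le\frac{\max_{[0,1]}|F^{(k)}|}{k!}.$$
*In particular, $\mathbf E\psi(z)=1$.*

PROOF. For $u\in[0,\delta/k)$, consider the nodes $a_j=1-\delta+u+j\delta/k$, where $0\le j<k$. Define
$$\psi(a_j)=k\prod_{i\ne j}\frac{a_i}{a_i-a_j}.$$
We can sample $z$ as $a_j$ with $u$ and $j$ independent and uniform. Given $u$, the mean of $\psi(z)F(z)$ is then the value at $0$ of the Lagrange interpolant of $F$ at these nodes. The claimed inequality follows from the Lagrange remainder formula. Finally,
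$$|\psi(a_j)|\le\frac{k\,(k/\delta)^{k-1}}{j!\,(k-1-j)!}\le k\,\frac{k^k}{k!}\Big(\frac2\delta\Big)^{k-1}\le\Big(\frac{4e}\delta\Big)^k.\qquad\square$$

PROOF OF THEOREM 1.2(a). If $R<n^{7/8}$, Lemma 4.4 applies to the perturbed dynamics for every choice of $z=(z_v)$. Otherwise, start from a configuration $x$ whose set $U$ of defects has size $m\ge n^{7/8}$. Let
$$k=\Big\lfloor\frac{\ln m}{8\ln(4e/\delta)}\Big\rfloor,\qquad T=\frac k{4e}.$$
If $k<7$, the bound $\tau\ge1/3$ suffices, so assume $k\ge7$. The function $\psi$ of Lemma 5.2 satisfies $|\psi|\le m^{1/8}$. Our test statistic is
$$\Psi_z(y)=\sum_{v\in U}\psi(z_v)\,\mathbf 1\{y(v)\ne x(v)\}.$$

We first show that $\Psi_z(X_T)$ is small. Let $N_v$ be the number of rings at $v$ by time $T$, and put $\bar\psi(j)=\mathbf E[\psi(z_v)\mid N_v=j]$. Let $\epsilon_0=0$, and let $\epsilon_j$ be the sign of $\bar\psi(j)$ for $j\ge1$. Define
$$F(\zeta)=\sum_{j\ge0}\epsilon_j\,e^{-\zeta T}\frac{(\zeta T)^j}{j!}.$$
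Differentiation replaces $\epsilon_j$ by $T(\epsilon_{j+1}-\epsilon_j)$, so $|F^{(k)}|\le(2T)^k$ on $[0,1]$. Also $F(0)=0$. By Lemma 5.2,
$$\mathbf E\big[|\bar\psi(N_v)|\,\mathbf 1\{N_v\ge1\}\big]=\mathbf E[\psi(z_v)F(z_v)]\le\frac{(2T)^k}{k!}\le2^{-k}\le\frac1{128}.\tag{7}$$

Let $\mathcal F$ record all ring times and update outcomes up to time $T$. Given the ring times, the outcomes do not depend on $z$. Hence, given $\mathcal F$, the $z_v$ are independent, and $z_v$ has its conditional law given $N_v$ alone. A site with $N_v=0$ keeps its initial spin. Therefore $\operatorname{Var}(\Psi_z(X_T)\mid\mathcal F)\le m^{5/4}$, and
$$\mathbf E[\Psi_z(X_T)\mid\mathcal F]\le\sum_{v\in U}|\bar\psi(N_v)|\,\mathbf 1\{N_v\ge1\}.$$
The sum on the right has independent terms. Its variance is at most $m^{5/4}$, and its mean is at most $m/128$ by (7). Two applications of Chebyshev's inequality give
$$\mathbf{Pr}\big(\Psi_z(X_T)\ge m/8\big)=O(m^{-3/4}).\tag{8}$$

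Now let $Y\sim\pi$ be independent of $z$, and let $S$ be the number of sites of $U$ where $Y$ differs from $x$. Given $Y$, the variable $\Psi_z(Y)$ has mean $S$ and variance at most $m^{5/4}$. So
$$\mathbf{Pr}\big(\Psi_z(Y)<S-m/8\big)=O(m^{-3/4}).\tag{9}$$
By (1), $\mathbf ES\ge m/2$. Since $S\le m$, it follows that $\mathbf{Pr}(S\ge m/4)\ge1/3$.

By Markov's inequality, with probability $1-O(m^{-3/4})$ over $z$, the events in (8) and (9) both have conditional probability at most $1/20$. For such $z$, the set $\{\Psi_z\ge m/8\}$ has probability at most $1/20$ under the law of $X_T$, and at least $1/3-1/20$ under $\pi$. The difference exceeds $1/(2e)$. Thus the perturbed dynamics has $\tau>T\ge c\ln n/\ln(1/\delta)$, and Proposition 2.1 completes the proof. □

When $R\ge n^{7/8}$, this argument makes no use of the degree. So for fixed $\delta$ it gives $\Omega(n\log n)$ on every graph for the perturbed versions of all color-symmetric models.

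5.3. *Relative entropy.* Let $\tau_{\rm ent}$ be the least $k$ for which the relative entropy $D(P^k(x,\cdot)\,\|\,\pi)$ is at most $1/(2e^2)$ for all $x$. By Pinsker's inequality, $\tau_{\rm ent}\ge\tau_{\rm mix}$. In this setting the mean overlap is all we need.

PROOF OF THEOREM 1.2(b). By (6) and Proposition 2.1, we may assume that $n$ is large, $M\ge n^{3/4}$ and $\tau\le\ln n$.

We first recall the concentration argument of Aida and Stroock [1]. Fix $x$, and let $\varphi(\lambda)=\mathbf E_\pi e^{\lambda g_x}$ for $\lambda>0$. Since $g_x$ is 1-Lipschitz, reversibility gives $\mathcal E(e^{\lambda g_x/2})\le n\lambda^2\varphi(\lambda)/4$. By Proposition 2.1,
$$(1-n\tau\lambda^2/4)\,\varphi(\lambda)\le\varphi(\lambda/2)^2.$$
Iterate from $\lambda=(n\tau)^{-1/2}$. Since $g_x$ has mean zero, $\varphi(2^{-j}\lambda)^{2^j}\to1$, and we obtain
$$\ln\varphi(\lambda)\le-\sum_{j\ge0}2^j\ln(1-4^{-j-1})\le1.$$
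The variational formula for relative entropy now gives $D(P^k(x,\cdot)\,\|\,\pi)\ge\lambda P^kg_x(x)-1$.

Let $k$ be the largest even integer not exceeding $\frac1{10}n\ln n$. The function $t\mapsto t^k$ is convex and $P=I+L/n$. So (4) and Jensen's inequality give
$$\langle f_v,P^kf_v\rangle\ge\|f_v\|^2(1-2/n)^k\ge\|f_v\|^2n^{-2/9}.$$
Averaging the entropy bound over $x\sim\pi$, we find
$$\max_xD(P^k(x,\cdot)\,\|\,\pi)\ge\lambda Wn^{-2/9}-1\ge\frac{n^{1/36}}{6\sqrt{\ln n}}-1>1 .$$
Relative entropy is nonincreasing along the chain, so $\tau_{\rm ent}>k$. □
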